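\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}

\title[Mumford's question and idoneal numbers]{Mumford's question on theta constants at $n\tau$\\ and Euler's idoneal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In his \emph{Tata Lectures on Theta}, Mumford asked whether theta constants with rational characteristics satisfy identities of the form
\[
\vartheta_{a,b}(n\tau)=\frac{\text{quadratic polynomial in the }\vartheta_{c,d}(\tau)}{\text{linear combination of the }\vartheta_{c,d}(\tau)}.
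\]
We show that in general they do not. For Jacobi's three theta constants, such an identity exists exactly when the square-free part of $n$ is an idoneal number not congruent to $5$ modulo $8$. Over all characteristics and all square-free $n>1$, it exists in only finitely many nontrivial cases. We also prove that a quartic over a cubic always suffices, and we find the least degree of a common denominator for each $n$.
\end{abstract}

\maketitle

\section{Introduction}

For $\operatorname{Im}\tau>0$ and rational $r$, we write $q^r:=e^{\pi i r\tau}$. The theta constant with characteristic $(a,b)\in\Q^2$ is defined by \cite[Chapter~I, \S3]{Mumford}
\[
\vartheta_{a,b}(\tau):=\sum_{x\in a+\Z}e^{2\pi i bx}q^{x^2}.
\]
In particular, $\vartheta_{0,0}(\tau)$ is Ramanujan's function $\varphi(q)$ \cite[p.~36]{Berndt}. Up to a nonzero factor, $\vartheta_{a,b}$ depends only on $\pm(a,b)$ modulo $\Z^2$. By the \emph{order} of $\vartheta_{a,b}$ we mean the order $M$ of $(a-\frac12,b-\frac12)$ in $\Q^2/\Z^2$. The theta constant vanishes identically if and only if $M=1$. Those of order $2$ are Jacobi's $\vartheta_{0,0}$, $\vartheta_{0,1/2}$, and $\vartheta_{1/2,0}$.

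Let $R_d$ be the complex vector space spanned by the products of $d$ theta constants at $\tau$. Splitting the series into residue classes, as in \cite[pp.~48--49]{Berndt}, shows that $\vartheta_{a,b}(n\tau)\in R_1$ if $n$ is a square. For other $n$ the situation is less clear. For instance, the duplication formula
\[
2\vartheta_{0,0}^2(2\tau)=\vartheta_{0,0}^2(\tau)+\vartheta_{0,1/2}^2(\tau)
\]
gives only the square of $\vartheta_{0,0}(2\tau)$.

Mumford ends the first chapter of \cite{Mumford} with a short list of open questions. In our notation, one of them reads as follows.

\begin{question}[Mumford]\label{question}
For a positive integer $n$, can the modular forms $\vartheta_{a,b}(n\tau)$ be written as $F/\ell$, with $F\in R_2$ and $0\neq\ell\in R_1$?
\end{question}

If this is possible, we call $\vartheta_{a,b}(n\tau)$ a \emph{Mumford quotient}. Inhomogeneous polynomials would give nothing more, because modular forms of different weights are linearly independent.

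Another question on the list concerns generalizations of Jacobi's derivative formula. It was studied by Matsuda \cite{Matsuda}, Zemel \cite{Zemel}, and Bernatska and Kopeliovich \cite{BK}. We know of no earlier answer to Question~\ref{question}. The closest results are identities for forms of weight one that are theta series of several quadratic fields at once. The study of such forms goes back to Hecke \cite{Hecke}, and K\"ohler \cite{Kohler} gives many examples among eta products. The classical expansions of $\eta(\tau)\eta(2\tau)$ and $\eta^2(\tau)$ amount to positive answers for $\varphi(q^2)$ and $\varphi(q^3)$.

The answer involves Euler's idoneal numbers. A positive integer $n$ is \emph{idoneal} if each genus of primitive positive forms of discriminant $-4n$ consists of one class \cite[\S3]{Cox}. Euler found $65$ such numbers. Weinberger \cite{Weinberger} proved that at most one square-free idoneal number is missing from Euler's list.

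Section~\ref{sec:prelim} contains some preliminaries. In Section~\ref{sec:norm}, we show that a Mumford quotient forces a symmetry under the ideles of norm one of $\Q(\sqrt{-n})$. Our main result is in Section~\ref{sec:idoneal}, where we determine the $n$ for which $\varphi(q^n)$ is a Mumford quotient and give the identities explicitly. The first failure is $n=5$. In Section~\ref{sec:general}, we prove the finiteness theorem for arbitrary characteristics. In Section~\ref{sec:higher}, we show that the answer becomes positive in higher degree.

\section{Preliminaries}\label{sec:prelim}

For a positive definite quadratic form $Q$ on $\Q^d$, let $\Theta(Q)$ be the span of the series $\sum_{v\in C}q^{Q(v)}$, where $C$ runs over the cosets of lattices of rank $d$ in $\Q^d$. This space depends only on the rational equivalence class of $Q$. We write $\langle k_1,\dots,k_d\rangle$ for a diagonal form, and $I_d$ for the sum of $d$ squares.

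\begin{lemma}\label{lemma:spaces}
The following statements hold.
\begin{enumerate}
\item[(i)] The space $\Theta(Q\perp Q')$ is spanned by the products of elements of $\Theta(Q)$ and $\Theta(Q')$.
\item[(ii)] For rational $k>0$, the $\vartheta_{a,b}(k\tau)$ span $\Theta(\langle k\rangle)$. Hence $R_d=\Theta(I_d)$.
\item[(iii)] If $\sum c(r)q^r\in\Theta(Q)$, then the subseries over any union of residue classes of $r$ modulo a positive integer also lies in $\Theta(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coset $C$ is a finite union of cosets of $N\Z^d$, for every sufficiently divisible $N$. This gives (i). It also gives (iii), since we can make $Q$ constant modulo a given integer on each of the smaller cosets. Part (ii) follows from
\[
\sum_{x\in a+N\Z}q^{x^2}=\frac1N\sum_{j=0}^{N-1}e^{-2\pi i aj/N}\vartheta_{a,j/N}(\tau).\qedhere
\]
\end{proof}

We regard characteristics as row vectors, and we put $e:=(\frac12,\frac12)$. If $g\in\SL_2(\Z)$ has bottom row $(g_3,g_4)$ and $F$ has weight $d/2$, we write $F|g:=(g_3\tau+g_4)^{-d/2}F(g\tau)$, with either branch of the square root.

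\begin{lemma}\label{lemma:transform}
For $g\in\SL_2(\Z)$ and $z\in\Q^2$, we have $\vartheta_{e+z}|g=\lambda\vartheta_{e+zg}$ with a constant $\lambda\neq0$. Each space $\Theta(Q)$ is stable under $F\mapsto F|g$.
\end{lemma}

\begin{proof}
The first statement follows from the classical formulas
\begin{align*}
\vartheta_{a,b}(\tau+1)&=e^{-\pi i a(a+1)}\vartheta_{a,a+b+1/2}(\tau),\\
\vartheta_{a,b}(-1/\tau)&=e^{2\pi i ab}(-i\tau)^{1/2}\vartheta_{b,-a}(\tau).
\end{align*}
For the second, by diagonalization it is enough to treat $Q=\langle k\rangle$. Stability under $\tau\mapsto\tau+1$ follows from Lemma~\ref{lemma:spaces}(iii). The inversion maps $\Theta(\langle k\rangle)$ to $\Theta(\langle1/k\rangle)=\Theta(\langle k\rangle)$.
\end{proof}

\begin{lemma}\label{lemma:reduce}
Whether $\vartheta_{a,b}(n\tau)$ is a Mumford quotient depends only on the square-free part of $n$ and on the order $M$.
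\end{lemma}

\begin{proof}
For nonzero rational $k$, the substitution $\tau\mapsto k^2\tau$ preserves each $R_d$. Furthermore, $\vartheta_{a,b}(n\tau)$ is a Mumford quotient if and only if $\ell\,\vartheta_{a,b}\in\Theta(n^{-1}I_2)$ for some nonzero $\ell\in\Theta(n^{-1}I_1)$. We apply Lemma~\ref{lemma:transform} to this relation, and use that $\SL_2(\Z)$ is transitive on the elements of order $M$ in $\Q^2/\Z^2$.
\end{proof}

From here until the end of Section~\ref{sec:general}, the integer $n>1$ is square-free, and
\[
K:=\Q(\sqrt{-n}),\qquad \OO:=\Z[\sqrt{-n}].
\]
We denote the norm by $\N$ and the ring of integers of $K$ by $\OO_K$.

\begin{lemma}\label{lemma:genus}
The number $n$ is idoneal if and only if the class group of $\OO$ has exponent at most $2$. In this case, an ideal of $\OO$ whose norm $m$ is prime to $2n$ is principal if and only if $(\frac mp)=1$ for all odd primes $p\mid n$.
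\end{lemma}

\begin{proof}
The ideal class group is the form class group, and the principal genus is its subgroup of squares \cite[Theorems~3.15 and~7.7]{Cox}. The genus of the ideal is determined by the symbols $(\frac mp)$ and, if $n\not\equiv3\pmod4$, by one character of $m$ modulo $8$. That character is redundant, since the product of all these characters is $(\frac{-n}{m})=1$.
\end{proof}

\section{The group of norm one}\label{sec:norm}

Let $K_p:=K\otimes\Q_p$, $\OO_p:=\OO\otimes\Z_p$, and $\widehat\OO:=\prod_p\OO_p$. Let $J$ be the group of finite ideles of $K$. We denote the subgroups of elements of norm one in $J$, $K_p^\times$, and $K^\times$ by $T$, $T_p$, and $T_\Q$, respectively.

By Hilbert's Theorem 90, every $t\in T$ has the form $\xi/\bar\xi$ with $\xi\in J$. Using Hilbert symbols, we define a character of $T$ by
\[
\kappa(t):=\prod_p(\N\xi_p,-1)_p.
\]
It is well defined, because $\xi$ is unique up to an idele of $\Q$, whose norm is a square. By the product formula, $\kappa$ is trivial on $T_\Q$. It is not trivial on $T$, because $K\neq\Q(i)$, and so some prime $p\equiv3\pmod4$ splits in $K$.

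Throughout this section, we suppose that
\begin{equation}\label{hyp}
0\neq F(\tau):=\ell(\tau)\vartheta_{a,b}(n\tau)\in R_2,\qquad \ell\in R_1.
\end{equation}
Let $f_{a,b}(y):=e^{2\pi iby}$ for $y\in a+\Z$, and let $f_{a,b}(y):=0$ for other rational $y$. Write $\ell=\sum_{x\in\Q}\psi(x)q^{x^2}$, with $\psi$ even. The function
\[
\Phi(x+y\sqrt{-n}):=\psi(x)f_{a,b}(y)
\]
is supported on a lattice and is periodic under a smaller one. Thus it extends to a locally constant function with compact support on the finite adeles of $K$. We extend $\psi$ and $f_{a,b}$ in the same way. As is usual for binary theta series (compare \cite{ST}), we form the sum
\[
\Psi(\beta):=\sum_{\gamma\in T_\Q}\Phi(\gamma\beta),\qquad \beta\in J.
\]
It is finite, since the contributing $\gamma$ lie in a lattice and on the unit circle. For $\alpha\in K^\times$, the coefficient of $q^{\N\alpha}$ in $F$ is $\Psi(\alpha)$. Since $\psi$ is even, we have $\Phi(-\bar\beta)=\Phi(\beta)$, and therefore
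\begin{equation}\label{conj}
\Psi(\bar\beta)=\Psi(\beta).
\end{equation}

\begin{lemma}\label{lemma:symmetry}
For all $t\in T$ and $\beta\in J$, we have $\Psi(t\beta)=\kappa(t)\Psi(\beta)$.
\end{lemma}

\begin{proof}
The elements with $\kappa(t)=-1$ generate $T$, so we may assume that $t=\xi/\bar\xi$ is one of them. Choose a multiple $N$ of $4n$ such that $\Phi$ is supported on $N^{-1}\widehat\OO$, is periodic under $N\widehat\OO$, and $\beta_p\in\OO_p^\times$ for $p\nmid N$. Then $\Phi$ is invariant under multiplication by
\[
V:=\{v\in\widehat\OO^\times: v\equiv1 \bmod N^2\widehat\OO\}.
\]
Moreover, at each $p\nmid N$, the indicator function $1_{\OO_p}$ is a factor of $\Phi$.

By Dirichlet's theorem for ray classes, each class of $J/K^\times V$ contains uniformizers at infinitely many prime ideals of degree one. Choose such uniformizers
\[
\pi_1\in\xi K^\times V,\qquad \pi_2\in(\beta\xi)^{-1}K^\times V,
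\]
lying over distinct split primes $p_1,p_2\nmid N$. Put $t_j:=\pi_j/\bar\pi_j$. Modulo $T_\Q V$, we have
\begin{equation}\label{classes}
t_1\equiv t,\qquad t_1t_2\equiv\bar\beta/\beta.
\end{equation}
Since $4\mid N$, we have $\kappa(v/\bar v)=1$ for $v\in V$. Hence $\kappa(t_1)=-1$, which means that $p_1\equiv3\pmod4$.

There is an $\alpha\in K^\times$ with $\beta\pi_1\pi_2\in\alpha V$. The valuation of $\N\alpha$ at $p_1$ is $1$, so $\N\alpha$ is not a sum of two rational squares. As $F\in\Theta(I_2)$, it follows that
\[
\Psi(\beta\pi_1\pi_2)=\Psi(\alpha)=0.
\]

Now let $p=p_j$, and suppose that $z\in K_p$ has unit norm. Its valuations at $\pi_j$ and $\bar\pi_j$ are $k$ and $-k$ for some $k$. Then $z\pi_j$ is integral exactly when $k\in\{0,-1\}$. Thus
\[
1_{\OO_p}(z\pi_j)=1_{\OO_p}(z)+1_{\OO_p}(zt_j).
\]
Using this at both primes, and then using \eqref{classes} and \eqref{conj}, we obtain
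\begin{align*}
0&=\Psi(\beta)+\Psi(t_1\beta)+\Psi(t_2\beta)+\Psi(t_1t_2\beta)\\
&=\Psi(\beta)+\Psi(t\beta)+\Psi(\bar t\bar\beta)+\Psi(\bar\beta)
=2\Psi(\beta)+2\Psi(t\beta).\qedhere
\end{align*}
\end{proof}

The level of $\ell$ is not bounded in advance, so we need a normal form for it. Let $\PP$ be the set of primes not dividing $2nM$. If $(a,b)=(0,0)$ and $n$ is odd, we also include $2$ in $\PP$. In all cases, $a,b\in\Z_p$ for $p\in\PP$, so $1_{\Z_p}$ is a factor of $f_{a,b}$.

\begin{lemma}\label{lemma:normal}
We can choose $\ell$ in \eqref{hyp} so that each $p\in\PP$ is of one of the following types:
\begin{enumerate}
\item[(A)] $\psi$ is the product of $1_{\Z_p}$ and a function of the other components;
\item[(B)] $\psi(x)=0$ whenever $x_p\in\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $f_v$, for $v$ distinct modulo $\Z^2$, are linearly independent, and $f_v(-x)=f_{-v}(x)$. Hence the nonzero theta constants belonging to distinct classes $\pm v$ are linearly independent. Write $\ell$ as a combination of these, with nonzero coefficients. For each $v$ that occurs, let
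\[
\PP(v):=\{p\in\PP: v\notin\Z_p^2\},
\]
and choose $v_0$ among them so that $\PP(v_0)$ is maximal under inclusion.

Let $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We choose $g\in\SL_2(\Z)$ by prescribing congruences. At each $p\in\PP(v_0)$, take $g\equiv 1$ or $g\equiv S$ modulo a high power of $p$, so that the first coordinate of $v_0g$ is not in $\Z_p$. At the remaining primes dividing $2nM$, take $g\equiv1$ modulo a high power of $p$. Then $g$ fixes $e$ modulo $\Z^2$, so $\vartheta_v|g$ is proportional to $\vartheta_{vg}$. Also, $\PP(vg)=\PP(v)$.

The matrix $g':=\operatorname{diag}(n,1)\,g\operatorname{diag}(n,1)^{-1}$ lies in $\SL_2(\Z)$, and it fixes $(a,b)-e$ modulo $\Z^2$. Indeed, if $2\notin\PP$, then $g'\equiv1\pmod M$. If $2\in\PP$, then $(a,b)=(0,0)$ and $g'\equiv g\pmod2$. Since $n\cdot g\tau=g'(n\tau)$, Lemma~\ref{lemma:transform} shows that $\ell|g$ also satisfies \eqref{hyp}. Thus we may assume that the first coordinate of $v_0$ is not in $\Z_p$ for any $p\in\PP(v_0)$.

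Now keep only those terms $\vartheta_{c,d}$ of $\ell$ for which $c\notin\Z_p$ for all $p\in\PP(v_0)$. The result is not zero. Its product with $\vartheta_{a,b}(n\tau)$ is the subseries of $F$ over the exponents $r$ with $r\notin\Z_p$ for all $p\in\PP(v_0)$. By Lemma~\ref{lemma:spaces}(iii), this product lies in $R_2$. The primes in $\PP(v_0)$ are now of type (B). By maximality, every remaining term has $\PP(v)=\PP(v_0)$, so the other primes in $\PP$ are of type (A).
\end{proof}

\begin{lemma}\label{lemma:cover}
Let $\ell$ be as in Lemma~\ref{lemma:normal}. There is a $\beta\in J$, with $\Phi(\beta)\neq0$ and $\Psi(\beta)\neq0$, such that the set
\[
\Sigma:=\{t\in T:\Phi(t\beta)\neq0\}
\]
has the following properties.
\begin{enumerate}
\item[(i)] We have $T=T_\Q\Sigma$.
\item[(ii)] If $t\in\Sigma$ and $p\in\PP$, then $t_p\in\OO_p^\times$. If $p$ is of type \textup{(B)}, then moreover $t_p\in\Z_p^\times(1+p\OO_p)$.
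\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero form of weight one is not constant, so $\Psi(\beta)\neq0$ for some $\beta\in K^\times$. Suppose that $\N\beta_p$ is not a unit at a prime $p$ of type (A). The compact set $\{t\in T_p:t\beta_p\in\OO_p\}$ is a finite disjoint union of cosets $s_j(T_p\cap\OO_p^\times)$. Let $\beta^{(j)}$ be the idele obtained from $\beta$ by replacing $\beta_p$ with $s_j^{-1}$. Since $1_{\OO_p}$ is a factor of $\Phi$, and since $T_p\cap\OO_p=T_p\cap\OO_p^\times$, we have
\[
\Psi(\beta)=\sum_j\Psi(\beta^{(j)}).
\]
We replace $\beta$ by one of the $\beta^{(j)}$ at which $\Psi$ does not vanish. After finitely many steps, $\N\beta_p$ is a unit at every prime of type (A). Multiplying by an element of $T_\Q$, we also achieve $\Phi(\beta)\neq0$.

By Lemma~\ref{lemma:symmetry}, $\Psi(t\beta)\neq0$ for every $t\in T$. This gives (i).

Let $t\in\Sigma$. At a prime of type (A), both $\beta_p$ and $t_p\beta_p$ lie in $\OO_p$ and have unit norm, so $t_p\in\OO_p^\times$. At a prime of type (B), both have the form $x+y\sqrt{-n}$ with $x\notin\Z_p$ and $y\in\Z_p$. They therefore lie in the group $\Q_p^\times(1+p\OO_p)$, and so does $t_p$. Since $\N t_p=1$, the scalar factor is a unit. This proves (ii).
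\end{proof}

\section{The idoneal numbers}\label{sec:idoneal}

We first construct the identities. Let $\chi'$ be the primitive Hecke character of $\Q(i)$ whose value at a prime ideal $\mathfrak p\nmid2n$ is the quartic residue symbol $(\frac n{\mathfrak p})_4$. Put
\[
A(m):=\sum_{\substack{\mathfrak b\subseteq\Z[i]\\ \N\mathfrak b=m}}\chi'(\mathfrak b).
\]
Let $\mathcal N$ be the set of positive integers $m$ with $(\frac mp)=1$ for all odd primes $p\mid n$.

\begin{lemma}\label{lemma:identities}
Let $n>1$ be square-free and idoneal. If $n\equiv2,3\pmod4$, then
\begin{equation}\label{id1}
\varphi(q^{4n})\sum_{\substack{x>0\\x\ \mathrm{odd}}}\leg nx q^{x^2}
=\sum_{\substack{m\in\mathcal N\\ m\equiv1\ (\mathrm{mod}\ 4)}}A(m)q^m.
\end{equation}
If $n\equiv1\pmod8$, then
\begin{equation}\label{id2}
\varphi(q^{n})\sum_{x>0}\leg xn q^{x^2}=\sum_{m\in\mathcal N}A(m)q^m.
\end{equation}
Both right-hand sides belong to $R_2$.
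\end{lemma}

\begin{proof}
The function $\mu\mapsto\chi'(\mu\Z[i])$ is periodic on $\Z[i]$. Hence $\sum A(m)q^m\in\Theta(I_2)$, and the last statement follows from Lemma~\ref{lemma:spaces}.

The Galois group of $\Q(i,n^{1/4})$ over $\Q$ is dihedral of order $8$. Its two-dimensional irreducible representation is induced by any character of a subgroup of index two that is nontrivial on the center. The central involution fixes $i$ and changes the sign of $n^{1/4}$. Thus $\chi'$ is such a character. So is the quadratic character $\chi$ of $K$ that belongs to $K(\delta)/K$, where
\[
\delta:=(1+i)n^{1/4},\qquad\delta^2=2\sqrt{-n}.
\]
Artin $L$-functions are invariant under induction, and therefore
\begin{equation}\label{artin}
A(m)=\sum_{\substack{\mathfrak a\subseteq\OO_K\\ \N\mathfrak a=m}}\chi(\mathfrak a).
\end{equation}

Let $n\equiv2,3\pmod4$. The ideals of odd norm in $\OO$ and in $\OO_K$ correspond bijectively, with the same norms \cite[Proposition~7.20]{Cox}. By Lemma~\ref{lemma:genus}, the ideals that contribute to \eqref{id1} are exactly those generated by
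\[
\alpha=x+2y\sqrt{-n},\qquad x,y\in\Z,\quad x>0,\quad \gcd(x,2n)=1.
\]
Here the condition $m\equiv1\pmod4$ makes the coefficient of $\sqrt{-n}$ even. Each ideal occurs once, since $\OO^\times=\{\pm1\}$. It remains to show that
\begin{equation}\label{symbol}
\chi(\alpha\OO_K)=\leg nx.
\end{equation}

For a positive integer $d$ prime to $2n$, we have $\chi(d\OO_K)=(\frac{\N(2\sqrt{-n})}{d})=(\frac nd)$. So we may assume that $y\neq0$ and $\gcd(x,y)=1$. We argue as in Dirichlet's treatment of rational quartic residues; see \cite[Chapter~5]{Lemmermeyer}. Put $m:=x^2+4ny^2$. Then $\OO/\alpha\OO=\Z/m\Z$, and in this ring $2\sqrt{-n}\,y^2=-xy$. Hence $\chi(\alpha\OO_K)=(\frac{-xy}{m})$. As $m\equiv1\pmod4$, quadratic reciprocity gives
\[
\leg{-1}m=1,\qquad \leg xm=\leg mx=\leg nx,\qquad \leg{y_0}m=\leg m{y_0}=1,
\]
where $y_0$ is the odd part of $|y|$. If $y$ is even, then $m\equiv1\pmod8$, and $(\frac2m)=1$. This proves \eqref{symbol}, and with it \eqref{id1}.

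Now let $n\equiv1\pmod8$, so that $\OO=\OO_K$. Write $n=u^2$ with $u\in1+4\Z_2$. Then $K_2=\Q_2(i)$, and $2\sqrt{-n}=\pm(1+i)^2u$ is $u$ times a square in $K_2$. Thus $\chi$ is unramified at $2$. At each prime dividing $n$, the element $2\sqrt{-n}$ is a uniformizer, so $\chi$ is tamely ramified there. It is unramified elsewhere. Consequently,
\[
\chi\big((x+y\sqrt{-n})\OO\big)=\leg xn,\qquad\gcd(x,n)=1.
\]
For an ideal $\mathfrak a$ prime to $n$, the symbols $(\frac{\N\mathfrak a}{p})$ with $p\mid n$ depend only on its class. Every class contains an ideal prime to $2n$. So by Lemma~\ref{lemma:genus}, $\mathfrak a$ is principal if and only if $\N\mathfrak a\in\mathcal N$. Now \eqref{id2} follows from \eqref{artin}.
\end{proof}

We can now answer Question~\ref{question}.

\begin{theorem}\label{thm:idoneal}
Let $n>1$ be square-free, and let $\vartheta$ be one of $\vartheta_{0,0}$, $\vartheta_{0,1/2}$, and $\vartheta_{1/2,0}$. Then $\vartheta(n\tau)$ is a Mumford quotient if and only if $n$ is idoneal and $n\not\equiv5\pmod8$.
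\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:reduce}, we may take $\vartheta=\vartheta_{0,0}$. The conditions are sufficient by Lemmas~\ref{lemma:identities} and~\ref{lemma:reduce}.

Conversely, suppose that \eqref{hyp} holds, and apply Lemmas~\ref{lemma:normal} and~\ref{lemma:cover}. Here $\PP$ consists of all primes not dividing $n$. For $p\mid n$, the ring $\OO_p$ is the valuation ring of the field $K_p$, so $T_p\subseteq\OO_p^\times$. Therefore
\[
\Sigma\subseteq\widehat\OO^\times,\qquad T=T_\Q\Sigma\subseteq K^\times\widehat\OO^\times.
\]
For every $\xi\in J$, we have $\N\xi\in\Q^\times\widehat\Z^\times$, and so
\[
\xi^2=\N\xi\cdot(\xi/\bar\xi)\in K^\times\widehat\OO^\times.
\]
Thus the class group $J/K^\times\widehat\OO^\times$ of $\OO$ has exponent at most $2$, and $n$ is idoneal.

Assume that $n\equiv5\pmod8$. Then $\OO_2$ is the valuation ring of the field $K_2$. Let $t\in T$ have the component
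\[
t_2:=\frac{1+\sqrt{-n}}{1-\sqrt{-n}}\in\OO_2^\times
\]
at $2$, and the component $1$ elsewhere. Since $1+n\equiv6\pmod8$, we have $\kappa(t)=(1+n,-1)_2=-1$.

If $2$ is of type (A), then $\Phi$ is invariant under $t$. So $\Psi(t\beta)=\Psi(\beta)\neq0$, contrary to Lemma~\ref{lemma:symmetry}.

If $2$ is of type (B), write $t=\gamma\sigma$ with $\gamma\in T_\Q$ and $\sigma\in\Sigma$. Then $\gamma\in K\cap\widehat\OO^\times=\{\pm1\}$, and Lemma~\ref{lemma:cover}(ii) gives $t_2\in1+2\OO_2$. But $(t_2-1)/2$ has norm $n/(1+n)$, which is not in $\Z_2$. This is again a contradiction.
\end{proof}

The numbers on Euler's list that satisfy the conditions of Theorem~\ref{thm:idoneal} are
\begin{gather*}
2,\ 3,\ 6,\ 7,\ 10,\ 15,\ 22,\ 30,\ 33,\ 42,\ 57,\ 58,\ 70,\ 78,\ 102,\\
105,\ 130,\ 177,\ 190,\ 210,\ 273,\ 330,\ 345,\ 385,\ 462.
\end{gather*}
By Weinberger's theorem, there is at most one more.

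As an illustration, take $n=7$. By quartic reciprocity, \eqref{id1} becomes
\[
\varphi(q^{28})\sum_{\substack{x>0\\x\ \mathrm{odd}}}\leg7x q^{x^2}
=\sum_{\substack{u>0\\ u\ \mathrm{odd}}}\ \sum_{v\in2\Z}(-1)^{v/2}\lambda(u,v)\,q^{u^2+v^2}.
\]
Here $\lambda(u,v)$ is $1$ if exactly one of $u$ and $v$ is divisible by $7$, is $-1$ if $u\equiv\pm v\not\equiv0\pmod7$, and is $0$ otherwise. Both sides begin with $q+q^9-q^{25}+2q^{29}+2q^{37}-2q^{53}$.

\section{Arbitrary characteristics}\label{sec:general}

For other characteristics, we compare the volume of $\Sigma$ with that of $T/T_\Q$.

\begin{theorem}\label{thm:general}
Let $n>1$ be square-free, let $\vartheta_{a,b}$ have order $M\geq2$, and suppose that $\vartheta_{a,b}(n\tau)$ is a Mumford quotient. Then the following hold.
\begin{enumerate}
\item[(i)] The field $\Q(\sqrt{-n})$ has at most four ideal classes in each genus.
\item[(ii)] Every prime $p$ with $p\mid M$ and $p\nmid n$ satisfies $p\leq23$, and $p\leq7$ if $n\neq3$.
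\end{enumerate}
Moreover, only finitely many pairs $(n,M)$ occur.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:reduce}, we may take $(a,b)=e+(2/M,1/2)$ if $M\equiv2\pmod4$, and $(a,b)=e+(1/M,0)$ otherwise. In both cases, the denominator of $a$ is $D:=\operatorname{lcm}(2,M)$. Take $\beta$ and $\Sigma$ from Lemma~\ref{lemma:cover}, and let $U_p$ be the maximal compact subgroup of $T_p$.

If $p\nmid D$, then the projection of $\Sigma$ to $T_p$ lies in $U_p$. Indeed, either $p\in\PP$, or $p\mid n$ and $T_p$ is compact.

Next, suppose that $p^k$ exactly divides $D$, with $k\geq1$. Let $t\in T_p$ be in the projection of $\Sigma$, and write
\[
\beta_p=x+y\sqrt{-n},\qquad t\beta_p=x'+y'\sqrt{-n},\qquad s:=-\bar\beta_p/\beta_p\in T_p.
\]
Then $y,y'\in a+\Z_p$, so $y'/y\in1+p^k\Z_p$. We have $1+s=2y\sqrt{-n}/\beta_p$ and $t+s/t=2y'\sqrt{-n}/\beta_p$. Hence
\[
(t-1)(t-s)=t(1+s)(y'/y-1).
\]
Embed $T_p$ in the completion of $K$ at a prime over $p$, chosen so that $|s|\leq1$, and normalize the absolute value by $|p|=1/p$. Then
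\begin{equation}\label{local}
|t-1|\,|t-s|\leq p^{-k}|t|.
\end{equation}
This excludes $|t|>1$, $|t|<|s|$, and $|s|<|t|<1$. If $|s|=1$, then $|t|=1$, and one of $|t-1|$ and $|t/s-1|$ is at most $p^{-k/2}$. If $|s|<1$, then \eqref{local} gives $|t-1|\leq p^{-k}$ when $|t|=1$, and $|t/s-1|\leq p^{-k}$ when $|t|=|s|$. In every case,
\[
t\in W_p\cup sW_p,\qquad\text{where}\quad W_p:=\{z\in U_p:|z-1|\leq p^{-k/2}\}.
\]
Put $i_p:=[U_p:W_p]$.

Normalize the Haar measure on $T$ so that $U:=\prod_pU_p$ has volume $1$. The natural map from $T$ to the class group of $K$ has kernel $T_\Q U$. Its image consists of the classes of the ideals $\mathfrak a/\bar{\mathfrak a}$, that is, of the squares. So its image has order $h$, the number of classes in a genus. Also, $T_\Q\cap U=\OO_K^\times$. This group has order $w=6$ if $n=3$, and $w=2$ otherwise. Thus $T/T_\Q$ has volume $h/w$, and Lemma~\ref{lemma:cover}(i) gives
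\begin{equation}\label{volume}
\frac hw\leq\operatorname{vol}(\Sigma)\leq\prod_{p\mid D}\frac2{i_p}.
\end{equation}

For odd $p$, we have $-1\notin W_p$, and so $i_p\geq2$. Hence \eqref{volume} implies that $h\leq2w$, and that $i_p\leq4w$ for all $p\mid D$. Since $h=1$ for $n=3$, we obtain (i). If $p\mid D$ and $p\nmid2n$, then reduction modulo $p$ maps $U_p$ onto a group of order $p\pm1$ and is trivial on $W_p$. Thus $p-1\leq4w$, which gives (ii).

Lastly, we bound $k$. For $z\in p\Z_p$, let $t(z):=(1+z\sqrt{-n})/(1-z\sqrt{-n})\in U_p$. Then
\[
|t(z)-t(z')|=|2\sqrt{-n}\,(z-z')|\geq p^{-3/2}|z-z'|.
\]
If $t(z)$ and $t(z')$ lie in the same coset of $W_p$, it follows that $|z-z'|\leq p^{(3-k)/2}$. Hence $p^{(k-5)/2}\leq i_p\leq24$, and $k\leq14$. Together with (ii), this leaves finitely many $M$ for each $n$. By a theorem of Chowla \cite{Chowla}, the number of classes in a genus of $\Q(\sqrt{-n})$ tends to infinity with $n$. So (i) leaves finitely many $n$.
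\end{proof}

For example, $\Q(\sqrt{-47})$ has one genus and five classes, so no nonzero $\vartheta_{a,b}(47\tau)$ is a Mumford quotient. By (ii), Question~\ref{question} has a negative answer for some characteristic whenever $n$ is not a square. For $n=2$, we can take $\vartheta_{1/11,0}$.

\section{Quotients of higher degree}\label{sec:higher}

To obtain positive results, we use forms of Hecke's type as denominators. Their Galois-theoretic construction is well known, and we need it in the following form.

\begin{lemma}\label{lemma:common}
If two positive definite binary forms $B$ and $B'$ over $\Q$ represent a common nonzero number, then $\Theta(B)\cap\Theta(B')\neq0$.
\end{lemma}

\begin{proof}
After rescaling $\tau$, we may assume that $B=\langle1,k\rangle$ and $B'=\langle1,k'\rangle$, where $k$ and $k'$ are square-free positive integers. We may also assume that $k\neq k'$. Put $E:=\Q(\sqrt{-k})$ and $E':=\Q(\sqrt{-k'})$. Identify $\operatorname{Gal}(EE'/\Q)$ with the subgroup of $\operatorname{PGL}_2(\C)$ generated by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

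By a theorem of Tate \cite[\S6]{SerreWeightOne}, every continuous projective representation of $\operatorname{Gal}(\overline\Q/\Q)$ over $\C$ lifts to a continuous linear representation. Here the lift is irreducible, because the two matrices do not commute. Its restrictions to $E$ and $E'$ are abelian, because their projective images are cyclic. So it is induced both from a ray class character $\chi$ of $E$ and from a ray class character of $E'$. Let $\sum c(m)m^{-s}$ be its $L$-series, and put
\[
G:=\sum_{m\equiv1\ (\mathrm{mod}\ 8kk')}c(m)q^m=q+\cdots.
\]
By symmetry, it is enough to show that $G\in\Theta(B)$.

We have $c(m)=\sum_{\N\mathfrak a=m}\chi(\mathfrak a)$, over the ideals of $E$. The norm $m$ of an ideal that contributes to $G$ is a local norm from $E$ at every place. Indeed, it is positive, it is a square at the primes dividing $2k$, and it has even valuation at the inert primes. By Hasse's norm theorem, $m\in\N E^\times$.

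Fix an ideal class that contributes to $G$, and an ideal $\mathfrak c$ in the inverse class. Then $\N\mathfrak c\in\N E^\times$, so the form $\alpha\mapsto\N\alpha/\N\mathfrak c$ on $E$ is equivalent to $B$. The integral ideals in the class are the $\alpha\mathfrak c^{-1}$ with $0\neq\alpha\in\mathfrak c$, where $\alpha$ is unique up to units. The value $\chi(\alpha\mathfrak c^{-1})$ depends only on $\alpha$ modulo $\mathfrak{fc}$, where $\mathfrak f$ is the conductor of $\chi$. By Lemma~\ref{lemma:spaces}(iii), the contribution of the class to $G$ lies in $\Theta(B)$.
\end{proof}

\begin{theorem}\label{thm:higher}
For each positive integer $n$, there are $d\leq4$ and a nonzero $G\in R_{d-1}$ such that
\[
G(\tau)\vartheta_{a,b}(n\tau)\in R_d\qquad\text{for all }a,b\in\Q.
\]
The least possible $d$ is $1$ if $n$ is a square, $4$ if $n$ has the form $4^j(8l+7)$, and $3$ in all other cases.
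\end{theorem}

\begin{proof}
For square $n$, take $G=1$. For other $n$, Theorem~\ref{thm:general}(ii) and Lemma~\ref{lemma:reduce} show that $d\geq3$.

Suppose that $n$ is not of the form $4^j(8l+7)$. By the three-square theorem, $n=x^2+y^2+z^2$ with integers $x\neq0$, $y$, and $z$. Let $B$ be the restriction of $I_3$ to the orthogonal complement of $(x,y,z)$. The vector $(y,-x,0)$ shows that $B$ represents $x^2+y^2$, as does $I_2$. By Lemma~\ref{lemma:common}, there is a nonzero $G\in R_2\cap\Theta(B)$. Then
\[
G(\tau)\vartheta_{a,b}(n\tau)\in\Theta(B\perp\langle n\rangle)=R_3.
\]

Now let $n=4^j(8l+7)$. Then $2n$ is a sum of three squares, so $nI_3$ represents $2$. Hence
\[
I_3\cong\langle2\rangle\perp B,\qquad nI_3\cong\langle2\rangle\perp B',
\]
with positive binary forms $B$ and $B'$. The form $B\perp(-B')$ is indefinite, and its determinant is $n$ up to squares. If $n$ is not a square in $\Q_p$, this quaternary form is therefore isotropic over $\Q_p$ \cite[Chapter~IV, Theorem~6]{SerreCourse}. If $n$ is a square in $\Q_p$, then $B\cong B'$ over $\Q_p$ by Witt's cancellation theorem, and the form is again isotropic. By the Hasse--Minkowski theorem, $B$ and $B'$ represent a common nonzero number.

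Choose a nonzero $H\in\Theta(B)\cap\Theta(B')$, and put $G:=\varphi(q^2)H$. Then $G\in R_3\cap\Theta(nI_3)$. Multiplication by a quaternion of norm $n$ shows that $nI_4\cong I_4$. Thus
\[
G(\tau)\vartheta_{a,b}(n\tau)\in\Theta(nI_4)=R_4.
\]

It remains to exclude $d=3$ for these $n$. Let $0\neq G\in R_2$, and let $r$ be the least exponent occurring in $G$. For $\nu\geq2$, the least exponent in $G(\tau)\vartheta_{2^{-\nu},0}(n\tau)$ is
\[
r+4^{-\nu}n=4^{-\nu}n\,(1+4^\nu r/n).
\]
For large $\nu$, this is $n$ times a square in $\Q_2$, so it is not a sum of three rational squares. Hence the product is not in $R_3$.
\end{proof}

Two finer points are left open. We have not listed the finitely many pairs $(n,M)$ with $M>2$ in Theorem~\ref{thm:general}. Also, for $n=4^j(8l+7)$, we do not know whether a cubic over a quadratic always suffices if the denominator may depend on the characteristic.

\end{document}
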